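\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Pb{\mathrm{P_b}}
\def\Ex{\mathbb{E}}
\def\eBP{\epsilon_{\mathrm{BP}}}
\def\one{\mathbf{1}}

\title{Finite-Length Corrections to Density Evolution for Arbitrary Numbers of Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bit error probability of irregular low-density parity-check (LDPC) ensembles of blocklength $n$ on the binary erasure channel after $t$ iterations of belief propagation.
Mori, Tanaka, Kasai, and Sakaniwa determined the coefficient $\alpha(\epsilon,t)$ of $n^{-1}$ when $t$ is fixed.
We prove an expansion to every order in which $t$ may depend arbitrarily on $n$.
The remainder after $K$ terms is $O((t^6/n)^K)$, uniformly in the erasure probability $\epsilon$ (values near $1$ are excluded if there are too many check nodes of degree two).
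Away from finitely many critical values of $\epsilon$, it is $O(n^{-K})$ uniformly in $t\le\infty$.
We also obtain $\lim_{t\to\infty}\alpha(\epsilon,t)$ in closed form for irregular ensembles, and show that the limits in $n$ and $t$ commute on both sides of the threshold.
The exponent $6$ is optimal: when the threshold is nondegenerate, the largest error of density evolution is $\Theta(\min\{1,t^6/n\})$.
Near such a threshold, a Gaussian average of density evolution is asymptotically exact for all $t$.
\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ensity} evolution~\cite{LMSS,RU} gives the performance of low-density parity-check (LDPC) codes under belief propagation (BP) decoding when the blocklength tends to infinity and the number of iterations is fixed.
Its usual justification is that the neighborhood seen by the decoder is a tree, which stops being true after logarithmically many iterations.
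In this paper, we determine for the binary erasure channel (BEC) how long density evolution and its finite-length corrections actually remain valid.

Write $\Pb(n,\epsilon,t)$ for the expected fraction of bits left erased by $t$ iterations at blocklength $n$ and erasure probability $\epsilon$, and $\Pb(\infty,\epsilon,t)$ for the value given by density evolution.
Most asymptotic results concern $t=\infty$.
Below the threshold $\eBP$, the error floor is~\cite{DRU,Mon}
\begin{equation}
\Pb(n,\epsilon,\infty)=\frac12\,\frac{\mu}{1-\mu}\,\frac1n+o\Big(\frac1n\Big),\qquad \mu:=\epsilon\lambda'(0)\rho'(1).\label{floor}
\end{equation}
In a window of width $n^{-1/2}$ around $\eBP$, Amraoui, Montanari, Richardson, and Urbanke~\cite{AMRU} established a Gaussian scaling law.
Its parameter was computed in~\cite{AMU,NKS}, and Dembo and Montanari~\cite{DM} proved a refinement for ensembles with Poisson check degrees.
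The number of rounds needed by parallel peeling near the threshold has been studied for random hypergraphs~\cite{GM}.
For a limited number of iterations, approximations supported by simulations were proposed in~\cite{NNL} and, for spatially coupled codes, in~\cite{SGB}.

The closest work is that of Mori, Tanaka, Kasai, and Sakaniwa~\cite{MTKS}.
By enumerating neighborhoods with at most one cycle, they calculated, for fixed $t$, the coefficient in
\begin{equation}
\Pb(n,\epsilon,t)=\Pb(\infty,\epsilon,t)+\alpha(\epsilon,t)\frac1n+O\Big(\frac1{n^2}\Big),\label{first}
\end{equation}
and they found $\lim_{t\to\infty}\alpha(\epsilon,t)$ for regular ensembles.
Their bound on the remainder includes the probability of seeing two cycles, and so gives no information once $t$ exceeds a constant multiple of $\log n$.
They left open the limit for irregular ensembles, the terms of higher order, and the regime in which $n$ and $t$ grow together.
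They also asked whether the cancellation of exponentially large terms in $\alpha(\epsilon,t)$ recurs at higher orders, and why~\eqref{first} works when neighborhoods are full of cycles.

Our main result is the estimate
\begin{equation*}
\bigg|\Pb(n,\epsilon,t)-\sum_{k<K}\frac{\alpha_k(\epsilon,t)}{n^k}\bigg|\le C_K\bigg(\frac{\min\{t,\tau_\epsilon\}^6}{n}\bigg)^{K},
\end{equation*}
where $C_K$ is independent of $n$, $\epsilon$ and $t$, and where $\tau_\epsilon$ is a relaxation time of density evolution which is finite for all but finitely many $\epsilon$.
The starting point is to write the finite-length decoder exactly as density evolution with randomly varying coefficients.
The variance of their change in an iteration is proportional to the fraction of edges removed in that iteration.
Since an edge is removed only once, long runs of iterations add little noise.
We combine this with a backward expansion of expectations, a technique used by Talay and Tubaro~\cite{TT} for discretized diffusions and, at first order, by Gast, Latella, and Massink~\cite{GLM} for population models.
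The long-time theorem of~\cite{GLM} assumes smooth dynamics with a unique exponentially stable attractor.
It does not apply to decoding, which has a continuum of absorbing states and becomes singular as the graph empties.

Section~\ref{sec:prel} gives the exact representation of the decoder.
Section~\ref{sec:main} states and proves the expansion.
Section~\ref{sec:lim} gives $\lim_{t\to\infty}\alpha(\epsilon,t)$ for irregular ensembles.
In Section~\ref{sec:unif}, we extend the scaling law to all $t$ and show that the exponent $6$ cannot be lowered.
Section~\ref{sec:conc} concludes the paper, and the appendices contain two of the proofs.

\section{Preliminaries}\label{sec:prel}
\subsection{Irregular ensembles and density evolution}
We use the standard ensemble, as in~\cite{MTKS}.
The edge-perspective degree distributions $\lambda(x)=\sum_i\lambda_ix^{i-1}$ and $\rho(x)=\sum_j\rho_jx^{j-1}$ are fixed, and all degrees lie in $\{2,\dots,d\}$.
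The node-perspective distribution of variable degrees is $L(x)$.
The $E:=nL'(1)$ variable-node sockets are matched uniformly at random to the $E$ check-node sockets, and $n$ runs over the values for which the numbers of nodes of each degree are integers.
We put $h:=1/E$.

Let
\begin{equation*}
f(y):=\epsilon\lambda(y),\qquad g(x):=1-\rho(1-x),\qquad F:=f\circ g .
\end{equation*}
On $[0,1]$ one has $x\le g(x)\le\rho'(1)x$ and $f(y)\le y$.
Density evolution~\cite{RU} reads
\begin{equation*}
x_0=1,\qquad y_j=g(x_j),\qquad x_{j+1}=f(y_j),\qquad \Pb(\infty,\epsilon,t)=\epsilon L(y_t).
\end{equation*}
The differences $\Delta_j:=x_j-x_{j+1}$ are nonnegative, $x_j$ tends to the largest fixed point $x_\infty$ of $F$ in $[0,1]$, and $F(x)\le x$ on $[x_\infty,1]$.
We put $y_\infty:=g(x_\infty)$.
We call $\epsilon$ \textit{critical} if $F'(x_\infty)\ge1$, and define the \textit{relaxation time}
\begin{equation*}
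\tau_\epsilon:=\inf\{m\in\{1,2,\dots\}\mid F'(x_j)\le 1-1/m\text{ for all }j\ge m\}.
\end{equation*}

\begin{lemma}\label{lem:crit}
There are finitely many critical values, and $\tau_\epsilon$ is bounded on every compact set of noncritical values.
\end{lemma}
\begin{IEEEproof}
If $\epsilon<1$ is critical, then $F'(x_\infty)=1$, because $F(x)\le x$ to the right of $x_\infty$.
If $x_\infty=0$, this says $\mu=1$.
Otherwise $\epsilon$ is one of the finitely many stationary values of the rational function $x/\lambda(g(x))$.
If $\epsilon$ is not critical, take a small interval around $x_\infty$ in $[0,1]$ on which $\sup F'<1$.
For all nearby erasure probabilities, $F$ maps this interval into itself, is a uniform contraction on it, and brings $x_j$ into it by a fixed time.
\end{IEEEproof}

Throughout, $\epsilon$ ranges over an interval $I$.
If $\lambda'(1)\rho'(0)<1$, in particular if all check degrees are at least three, then $I:=[0,1]$.
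In this case $\epsilon=1$ is not critical, and we fix $\bar\epsilon<1$ such that $\tau_\epsilon$ is bounded on $[\bar\epsilon,1]$.
Otherwise $I:=[0,\bar\epsilon]$ with an arbitrary fixed $\bar\epsilon<1$.
The letters $C$ and $c$ denote positive constants which may change from line to line.
Unless stated otherwise, they depend only on $\lambda$, $\rho$, $I$ and the order of the expansion.
We write $A\asymp B$ for $cB\le A\le CB$.

\subsection{Residual graphs}
An iteration of BP recovers an erased bit exactly when some edge joins it to a check node whose other edges all end at bits known before that iteration.
This condition is clearly necessary.
To see that it is sufficient, note that the erased bit has so far sent only erasures.
The check node has therefore sent only erasures along its other edges, so the bits at their ends learned their values elsewhere and pass them on.

As in the analysis of peeling~\cite{LMSS}, we reveal edges only when they are needed.
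At stage $0$, only the channel output has been revealed.
A remaining socket of a known variable node is called a \textit{stub}.
Step $s$ leads from stage $s$ to stage $s+1$ as follows.
\begin{itemize}
\item If $s$ is even, the edges at all stubs are revealed and deleted.
\item If $s$ is odd, the edges at all check nodes with exactly one remaining socket are revealed and deleted. The variable nodes so reached become known.
\end{itemize}
Thus stage $2t$ is the end of iteration $t$.
Let $W_t$ be the number of bits erased at that stage, so that $\Pb(n,\epsilon,t)=L'(1)\,h\,\Ex W_t$.
Given the history $\mathcal F_s$ up to stage $s$, the $U_s$ remaining edges form a uniform matching.

At any stage, let $V_k$ be the number of erased variable nodes of degree $k$, and let $N_k$ be the sum of $\binom Jk$ over the residual degrees $J$ of the check nodes, $2\le k\le d$.
As long as $U_s>0$, define
\begin{equation*}
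Z_0=Z_1=1,\qquad Z_{s+2}:=Z_s\,U_{s+1}/U_s,\qquad\text{so that}\quad hU_s=Z_sZ_{s+1}.
\end{equation*}
Let $X$ and $Y$ be the members of the pair $Z_s,Z_{s+1}$ with even and odd index, respectively.
The \textit{coefficient vector} $\theta_s=(a,b)$ at stage $s$ is
\begin{equation*}
a_k:=hV_k/Y^k,\qquad b_k:=hN_k/X^k .
\end{equation*}
For any complex $\theta=(a,b)$, put
\begin{equation*}
f_a(y):=\sum_{k=2}^dka_ky^{k-1},\qquad g_b(x):=\sum_{k=2}^d(-1)^kkb_kx^{k-1},\qquad F_\theta:=f_a\circ g_b,
\end{equation*}
and let $\phi_s(\cdot\,;\theta)$ be $g_b$ for even $s$ and $f_a$ for odd $s$.

\begin{lemma}\label{lem:exact}
Even steps leave $a$ unchanged, odd steps leave $b$ unchanged, and
\begin{equation*}
Z_{s+1}=\phi_s(Z_s;\theta_s),\qquad Z_{s+2}=\phi_{s+1}(Z_{s+1};\theta_s).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Even steps change neither $V_k$ nor $Y$, and odd steps change neither $N_k$ nor $X$.
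The number of sockets of erased variable nodes is $EYf_a(Y)$.
Since
\begin{equation}
\sum_{k\ge2}(-1)^kk\binom Jk=J\,\one\{J\ge2\},\label{binom}
\end{equation}
the number of sockets of check nodes with residual degree at least two is $EXg_b(X)$.
These two numbers are $U_{s+1}$ and $U_s$ for even $s$, and $U_s$ and $U_{s+1}$ for odd $s$.
\end{IEEEproof}

The mean $\bar\theta$ of $\theta_0$ has entries $\bar a_k=\epsilon\lambda_k/k$ and $\bar b_k=\sum_j\frac{\rho_j}{j}\binom jk$, and $f_{\bar a}=f$, $g_{\bar b}=g$.
Freezing the coefficients at $\bar\theta$ thus turns $Z_s$ into the density evolution sequence $z_{2j}:=x_j$, $z_{2j+1}:=y_j$.

\subsection{Moments of one step}
Let $\vartheta$ be the block of $\theta_s$ changed by step $s$, that is, $b$ for even $s$ and $a$ for odd $s$, and let $\vartheta'$ be its new value.
Write $(z,z',z''):=(Z_s,Z_{s+1},Z_{s+2})$ and
\begin{equation*}
u_s:=\frac{z''}{z},\qquad \delta:=\frac h{zz'}=\frac1{U_s},\qquad \chi_k:=\frac{\vartheta_kz^{k-1}}{z'},\qquad \iota_s:=\frac1{z'z''}-\frac1{zz'} .
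\end{equation*}
Let $\Gamma$ be the one of the following matrices which corresponds to $\vartheta$, where $b_k:=0$ for $k>d$:
\begin{equation*}
\Gamma^a_{kl}(z):=\one\{k=l\}\,a_k(z^{-k}-1),\qquad
\Gamma^b_{kl}(z):=\sum_{i=1}^{\min\{k,l\}}\frac{(k+l-i)!}{i!\,(k-i)!\,(l-i)!}\,b_{k+l-i}\,(z^{-i}-1).
\end{equation*}

\begin{lemma}\label{lem:mom}
For each multi-index $m\ne0$ there is a polynomial $\Pi_m$, depending only on $m$, $d$ and the parity of $s$, such that, if $z''>0$ and $U_s\ge d|m|$,
\begin{equation}
\Ex[(\vartheta'-\vartheta)^m\mid\mathcal F_s]
=(1-u_s)\,\delta^{\lceil|m|/2\rceil}\,\frac{\Pi_m(\chi,u_s,\delta)}{\prod_{l=0}^{d|m|-1}(1-l\delta)}\prod_k\bigg(\frac{zz'}{(z'')^k}\bigg)^{m_k}.\label{mom}
\end{equation}
In the power series in $h$ of the moments of $\vartheta'_k-\vartheta_k$ and of $(\vartheta'_k-\vartheta_k)(\vartheta'_l-\vartheta_l)$, the coefficients of $h$ are, respectively,
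\begin{equation}
-\iota_s\binom k2\vartheta_k\qquad\text{and}\qquad\Gamma_{kl}(z'')-\Gamma_{kl}(z)-\iota_s\,kl\,\vartheta_k\vartheta_l .\label{cov}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $U=U_s$ and $u=u_s$.
For odd $s$, a $k$-\textit{cell} is the socket set of an erased variable node of degree $k$.
For even $s$, it is a set of $k$ remaining sockets of one check node.
There are $n_k=U\chi_k$ such cells.
The step retains a uniformly random subset of $uU$ of the $U$ sockets on their side of the graph.
If $n'_k$ cells are retained entirely, then
\begin{equation*}
\vartheta'_k-\vartheta_k=\frac{zz'}{(z'')^k}\,G_k,\qquad G_k:=\frac{n'_k-u^kn_k}{U}.
\end{equation*}
A given set of $l$ sockets is retained with probability
\begin{equation}
\prod_{i=0}^{l-1}\frac{u-i\delta}{1-i\delta}=u^l\bigg(1-\binom l2\Big(\frac1u-1\Big)\delta\bigg)+O(\delta^2).\label{keep}
\end{equation}
Consider the number of $j$-tuples of cells with prescribed sizes and a prescribed size of the union.
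Grouping the cells by node shows that it is a polynomial of degree at most $j$ in the numbers of nodes of each degree, which are linear in the $n_k$.
Hence $\Ex[G^m\mid\mathcal F_s]\prod_{l<d|m|}(1-l\delta)$ is a polynomial in $(\chi,u,\delta)$.

The same polynomial describes this experiment when there are additional sockets lying in no cell.
In that generality, every rational $(\chi,u)$ in a nonempty open set occurs for arbitrarily large $U$.
Exchanging two sockets changes $n'_k$ by $O(1)$, and $\Ex n'_k=u^kn_k+O(1)$.
Azuma's inequality therefore gives $\Ex G^m=O(\delta^{|m|/2})$ at each such point, so the polynomial is divisible by $\delta^{\lceil|m|/2\rceil}$.
It is also divisible by $1-u$, since $G=0$ when $u=1$.
This proves~\eqref{mom}.

The first coefficient in~\eqref{cov} follows from~\eqref{keep} and $(1/u-1)\delta=h\iota_s$.
By~\eqref{keep}, the indicators of retaining a $k$-cell and an $l$-cell have covariance $-kl\,u^{k+l}h\iota_s+O(\delta^2)$ if the cells are disjoint, and $u^{k+l}(u^{-i}-1)+O(\delta)$ if they share $i\ge1$ sockets.
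There are $n_kn_l+O(U)$ disjoint pairs.
On the variable side, overlapping cells are equal.
On the check side, the number of pairs sharing $i$ sockets is $n_{k+l-i}$ times the multinomial coefficient in $\Gamma^b_{kl}$.
Summation gives the second coefficient.
\end{IEEEproof}

We regard the channel as step $-1$, which leads from $\theta_{-1}:=\bar\theta$ to $\theta_0$, and we put $u_{-1}:=0$.
At stage $0$ the $V_k$ are independent binomial variables.
Hence $\Ex(\theta_0-\bar\theta)^m$ is a polynomial in $(\epsilon,h)$ divisible by $h^{\lceil|m|/2\rceil}$, and $a_k$ has variance $h\bar a_k(1-\epsilon)$.

\section{Main result}\label{sec:main}
\subsection{The expansion and the decomposition of decoding}
\begin{theorem}\label{thm:main}
There are coefficients $\alpha_k(\epsilon,t)$ and constants $C_k$, the latter depending only on $k$, $\lambda$, $\rho$ and $I$, with the following property.
Let $\epsilon\in I$ and $t\in\{1,2,\dots,\infty\}$, and suppose that $\tau:=\min\{t,\tau_\epsilon\}$ is finite.
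Then, for all $k\ge0$, $K\ge1$ and $n$,
\begin{equation}
|\alpha_k(\epsilon,t)|\le C_k\tau^{6k},\qquad
\bigg|\Pb(n,\epsilon,t)-\sum_{k<K}\frac{\alpha_k(\epsilon,t)}{n^k}\bigg|\le C_K\Big(\frac{\tau^6}{n}\Big)^{K}.\label{main}
\end{equation}
If $\epsilon$ is not critical, then $\alpha_k(\epsilon,\infty)=\lim_{t\to\infty}\alpha_k(\epsilon,t)$ for every $k$.
\end{theorem}

By uniqueness of asymptotic expansions, $\alpha_0(\epsilon,t)=\Pb(\infty,\epsilon,t)$ and $\alpha_1(\epsilon,t)=\alpha(\epsilon,t)$.
By Lemma~\ref{lem:crit}, the remainder is $O(n^{-K})$ uniformly in $t\le\infty$ on every compact subset of $I$ without critical values.
The first bound in~\eqref{main} shows that contributions growing exponentially in $t$ cancel at every order.

The restriction on $I$ cannot be dropped when $\lambda'(1)\rho'(0)>1$.
In that case, at $\epsilon=1-n^{-2}$, density evolution leaves a fixed neighborhood of $1$ within $O(\log n)$ iterations, although with high probability no bit is received.

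Until the last step of the proof, $t$ is finite.
The definition of $\tau$ gives
\begin{equation}
F'(x_j)\le1-1/\tau\qquad(\tau\le j<t).\label{contract}
\end{equation}
The moments~\eqref{mom} are singular when few edges remain.
We therefore use them only for the first $T$ iterations, and treat the rest by exploring neighborhoods in the residual graph.
Recall that $\mu=F'(0)$, and put
\begin{equation*}
\kappa:=\max\{1-\mu,\,1/\tau\},\qquad\epsilon_0:=\frac1{2\lambda'(1)\rho'(1)} .
\end{equation*}
If $\epsilon\le\epsilon_0$, let $T:=0$.
Otherwise let $T$ be the first $j$ such that $j=t$ or $x_j\le c_*\kappa$, where $c_*\in(0,1)$ is a small constant.
Put $S:=2T$.

\begin{lemma}\label{lem:T}
If $c_*$ is small enough, the following hold.
\begin{enumerate}
\item[(a)] $x_T\ge c\kappa\ge c/\tau$, and $z_{s+1}\asymp z_s$ for $0\le s\le S$.
\item[(b)] If $T<t$, then $\Delta_T\le C\kappa^2$, and $\nu:=f'(y_T)\rho'(1)$ satisfies either $\nu\le1-\kappa/2$, or both $\nu\le1+\kappa$ and $t=\tau=1/\kappa$.
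\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If $\epsilon\le\epsilon_0$, then $x_T=y_T=1$ and $\mu\le\nu\le1/2\le\kappa\le1$, and everything follows.
Let $\epsilon>\epsilon_0$, so that $T\ge1$ and $x_{T-1}>c_*\kappa$.
If $\mu\ge1/2$, then $f'(0)\ge c$.
If $\mu<1/2$, then $\kappa>1/2$ and $x_T\ge\epsilon_0x_{T-1}^d\ge c$.
In both cases
\begin{equation}
f(y)\ge cy\quad\text{and}\quad f'(y)\ge c\qquad(x_T\le y\le1),\label{flow}
\end{equation}
which gives (a).

Let $T<t$.
The quantities $|\nu-\mu|$ and $\sup_{0\le x\le x_T}|F'(x)-\mu|$ are at most $Cx_T$, with $C$ independent of $c_*$.
For small $c_*$ they are thus at most $\kappa/4$.
Hence $0\le\Delta_T\le(1-\mu+\kappa/4)x_T\le C\kappa^2$.
In particular $\mu\le1+\kappa/4$, and so $\nu\le1+\kappa$.
If $\kappa=1-\mu$, then $\nu\le1-\kappa/2$.
If $\kappa=1/\tau$ and $t>\tau$, then $F'(x_\infty)\le1-\kappa$, and again $\nu\le1-\kappa/2$.
In the remaining case $t=\tau=1/\kappa$.
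\end{IEEEproof}

\subsection{Stability of density evolution}
We show that density evolution tolerates complex perturbations of size $\tau^{-3}$.
The actual fluctuations have size $n^{-1/2}$, and this is the source of the ratio $\tau^6/n$.
Define
\begin{equation*}
\zeta_s:=x_{\lfloor s/2\rfloor},\qquad
\|\theta\|_s:=\max_k\zeta_s^{k-1}\max\{|a_k|,|b_k|\},\qquad
\omega_j:=\Delta_j+\tau^{-2},\qquad
\Lambda:=1+\log\frac1{x_T}.
\end{equation*}
The norms are nonincreasing in $s$.
Put $\Phi_s(z,\theta):=(\phi_s(z;\theta),\theta)$.

\begin{lemma}\label{lem:tube}
Let $\eta>0$ be a sufficiently small constant and $r:=\eta^2\tau^{-3}$.
For $0\le s\le S+1$ there are radii $0<e_s\le\min\{C\eta\,\omega_{\lfloor s/2\rfloor},\,z_s/2\}$, with $C$ independent of $\eta$, such that the complex domains
\begin{equation*}
\Omega_s(r'):=\{(z,\theta)\mid|z-z_s|<e_s,\ \|\theta-\bar\theta\|_s<r'\},\qquad 0<r'\le r,
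\end{equation*}
have the following properties.
\begin{enumerate}
\item[(a)] For $s\le S$, $\Phi_s$ maps $\Omega_s(r')$ into $\Omega_{s+1}(r')$.
\item[(b)] If $(\hat z_s,\theta)\in\Omega_s(r)$ and $\hat z_{l+1}:=\phi_l(\hat z_l;\theta)$ for $l\ge s$, then $\sum_{l=s}^{S-1}|1-\hat z_{l+2}/\hat z_l|\le C\Lambda$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We first claim that
\begin{equation}
\omega_{j+1}\asymp\omega_j,\qquad F'(x_j)\le1+C\sqrt{\omega_j}\qquad(j<T).\label{gl}
\end{equation}
If $\epsilon>\bar\epsilon$, then $\tau$ is bounded, $\omega_j\asymp1$, and~\eqref{gl} is trivial.
Let $\epsilon\le\bar\epsilon$.
By~\eqref{flow},
\begin{equation*}
C\Delta_j\ge\Delta_{j+1}\ge c\,[\rho(1-x_{j+1})-\rho(1-x_j)]\ge c(1-\bar\epsilon)^{d-2}\Delta_j,
\end{equation*}
which gives the first claim.
The second is a form of Glaeser's inequality for nonnegative functions.
It is trivial for $j=0$, since $\Delta_0\ge1-\bar\epsilon$.
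For $j\ge1$, take $\xi=(1-\bar\epsilon)\sqrt{\omega_j}/2$.
Then $x_j+\xi\le1$, and the claim follows from
\begin{equation*}
0\le x_j+\xi-F(x_j+\xi)\le\Delta_j+(1-F'(x_j))\xi+C\xi^2 .
\end{equation*}

Let $j<T$.
Taylor's theorem gives $F'(x_j)\Delta_j\le\Delta_{j+1}+C\Delta_j^2$.
The quantity $F'(x_j)\tau^{-2}+\tau^{-3}$ is at most $\tau^{-2}+C\omega_j/\tau$ by~\eqref{gl}, and at most $\tau^{-2}$ for $j\ge\tau$ by~\eqref{contract}.
Therefore
\begin{equation*}
F'(x_j)\omega_j+\Delta_j^2+\tau^{-3}\le(1+\gamma_j)\omega_{j+1},\qquad\gamma_j:=C\big(\Delta_j+\tau^{-1}\one\{j<\tau\}\big).
\end{equation*}
Since $\sum_j\gamma_j\le C$, the numbers $\omega'_j:=\omega_j\prod_{i<j}(1+\gamma_i)$ satisfy $\omega'_j\asymp\omega_j$ and
\begin{equation}
F'(x_j)\omega'_j+\Delta_j^2+\tau^{-3}\le\omega'_{j+1}.\label{super}
\end{equation}
For $|z-z_s|\le z_s/2$ and $\|\theta-\bar\theta\|_s<r$, there is a constant $C'$ such that
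\begin{equation*}
|\phi_s(z;\theta)-z_{s+1}|\le\phi'_s(z_s;\bar\theta)\,|z-z_s|+C'(|z-z_s|^2+r).
\end{equation*}
Set $e_{2j}:=\eta\omega'_j$ and $e_{2j+1}:=g'(x_j)e_{2j}+C'(e_{2j}^2+r)$ for $j\le T$.
These radii obey the stated bounds for small $\eta$, because $\omega_j\le Cx_j$ by Lemma~\ref{lem:T}.
Property (a) holds for even $s$ by definition.
For odd $s$ and small $\eta$ it follows from~\eqref{super}:
\begin{equation*}
f'(y_j)e_{2j+1}+C'(e_{2j+1}^2+r)\le\eta F'(x_j)\omega'_j+C\eta^2(\Delta_j^2+\tau^{-3})\le e_{2j+2}.
\end{equation*}

For (b), put $\hat\Delta_j:=|\hat z_{2j}-\hat z_{2j+2}|$ for $s/2\le j<T$.
By (a), $\hat\Delta_j\le C\omega_j$.
On $|z|\le3x_j$ the functions $g_b-g$ and $F_\theta-F$ are $O(r)$.
On $|z|\le2x_j$ their derivatives are thus $O(r/x_j)=O(\eta^2\tau^{-2})$.
It follows that the terms $l=2j$ and $l=2j+1$ in (b) are both at most $C\hat\Delta_j/x_j$.
A possible first term with odd index is $O(1)$.
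Bounding $F'_\theta$ on the segment from $\hat z_{2j}$ to $\hat z_{2j+2}$ by means of~\eqref{contract}, we also get, for small $\eta$,
\begin{equation}
\hat\Delta_{j+1}\le\Big(1-\frac1{2\tau}+C\Delta_j\Big)\hat\Delta_j\qquad(\max\{\tau,s/2\}\le j\le T-2).\label{geo}
\end{equation}
Let $j_1$ be the first $j\ge\max\{\tau,s/2\}$ with $\Delta_j\le\tau^{-2}$.
For $j<j_1$ in our range, $\omega_j\le2\Delta_j+\tau^{-2}\one\{j<\tau\}$.
Since $x_j\ge c/\tau$ and $\Delta_j/x_j\le\log(x_j/x_{j+1})$, these indices contribute at most $C\Lambda$.
By~\eqref{geo}, the indices $j_1\le j<T$, if any, contribute at most $C\tau\hat\Delta_{j_1}/x_T\le C$.
\end{IEEEproof}

\subsection{The contribution of the final iterations}
\begin{lemma}\label{lem:end}
If $\eta$ is small enough, there are holomorphic functions $\psi^S_k$ on $\Omega_S(r)$, independent of $n$, such that $|\psi^S_k|\le Cx_T^2\tau^{6k}$ and, whenever $(Z_S,\theta_S)\in\Omega_S(r)$,
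\begin{equation*}
\bigg|h\,\Ex[W_t\mid\mathcal F_S]-\sum_{k<K}h^k\psi^S_k(Z_S,\theta_S)\bigg|\le Cx_T^2(\tau^6h)^K .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Write $(x,\theta)$ for a point of $\Omega_S(r)$, and $y:=g_b(x)$.
If $T=t$, take $\psi^S_0:=\sum_ia_iy^i$ and $\psi^S_k:=0$ for $k\ge1$.
Assume now that $t':=t-T>0$.

\textit{Residual degrees.}
Regard each stub as a known variable node of degree one.
The edge-perspective degree distributions of the residual graph are
\begin{equation*}
\tilde\lambda_i=\frac{ia_iy^{i-1}}x\ \ (i\ge2),\qquad\tilde\lambda_1=1-\sum_{i\ge2}\tilde\lambda_i,\qquad
\tilde\rho_j=\frac jy\sum_{k\ge j}(-1)^{k-j}\binom kjb_kx^{k-1}\ \ (j\ge2).
\end{equation*}
Their values $\lambda^0,\rho^0$ at $(x_T,\bar\theta)$ are probability vectors.
Indeed, $\lambda^0_1=\Delta_T/x_T$ and $\rho^0_j=\frac j{x_Ty_T}\sum_l\frac{\rho_l}l\binom ljx_T^j(1-x_T)^{l-j}$.
Moreover,
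\begin{equation}
\sum_i(i-1)\lambda^0_i=\frac{y_Tf'(y_T)}{x_T},\qquad\sum_j(j-1)\rho^0_j=\frac{\rho'(1)x_T}{y_T},\label{means}
\end{equation}
and the product of these means is $\nu$.

Put $\varrho:=(\kappa/(4C''))^2$, where $C''\ge1$ depends only on $d$ and is specified below.
The functions $\tilde\lambda_i$ and $\tilde\rho_j$ are polynomials in $a_kx^{k-2}$, $b_kx^{k-2}$ and $(y/x)^{\pm1}$.
Here $y/x=\sum_k(-1)^kkb_kx^{k-2}$ and $y_T/x_T\ge1$.
On $\Omega_S(r)$ they therefore differ from $\lambda^0_i$ and $\rho^0_j$ by at most $C(e_S+r/x_T)\le C\eta\kappa^2$, by Lemmas~\ref{lem:T} and~\ref{lem:tube}.
We fix $\eta$ so small that this is at most $\varrho$.

\textit{Exploration.}
Take an erased root of a given degree, and declare its sockets open, with depth $0$.
Repeatedly take the first open socket of least depth, provided this depth is below $2t'$, and reveal its partner.
Either the partner is another open socket, or it belongs to a new node, whose other sockets become open with depth one greater.
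The two matched sockets cease to be open.
We note which open socket was hit in the first case, and only the degree of the new node in the second.
A \textit{record} $H$ is a list of $|H|$ successive outcomes.
There are finitely many records.
A complete record determines whether the root is erased after $t'$ further iterations.

Let $\delta=1/U_S=h/(xy)$.
For $|H|\le U_S$, the probability $\pi_H$ of $H$ is a product with one factor per outcome.
After $l$ outcomes, the factor is
\begin{equation*}
\frac{\tilde\lambda_i-im\delta}{1-l\delta},\qquad\frac{\tilde\rho_j-jm\delta}{1-l\delta},\qquad\text{or}\qquad\frac{\delta}{1-l\delta},
\end{equation*}
where $m\le l+1$ is the number of nodes of the same kind and degree found earlier.
The last form applies to each of the $m'\le d(l+1)$ open sockets on the opposite side.
Now treat $\delta$ as an independent complex variable.
For $|\delta|\le\varrho/(d|H|)$, the moduli of the factors are at most
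\begin{equation*}
(1+\varrho)(\lambda^0_i+2\varrho),\qquad(1+\varrho)(\rho^0_j+2\varrho),\qquad(1+\varrho)\varrho/m',
\end{equation*}
respectively.
Let $\hat\pi_H$ be the product of these bounds.
We claim that, for any family of records none of which extends another,
\begin{equation}
\sum_H(1+\varrho)^{|H|}\hat\pi_H\le2^d .\label{major}
\end{equation}

To see this, give an open socket of depth $l$ the value $\beta_l\ge1$, where $\beta_{2t'}:=1$ and
\begin{equation*}
\beta_l:=(1+\varrho)^2\Big[\varrho+\sum_i(\lambda^0_i+2\varrho)\beta_{l+1}^{i-1}\Big]
\end{equation*}
for odd $l$, with $\rho^0$ in place of $\lambda^0$ for even $l$.
Multiply $(1+\varrho)^{|H|}\hat\pi_H$ by the values of all open sockets.
The result does not increase when $H$ is replaced by the sum over its one-step extensions.
Hence the sum in~\eqref{major} is at most $\beta_0^d$.
Put $\xi_j:=\beta_{2j}-1$.
By~\eqref{means}, if $\xi_{j+1}\le1$, then
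\begin{equation*}
\xi_j\le\nu\xi_{j+1}+C''(\xi_{j+1}^2+\varrho)
\end{equation*}
for a constant $C''$ which works for all $\varrho\le1$.
In both cases of Lemma~\ref{lem:T}(b), $\sum_{i<t'}(\nu+\kappa/4)^i\le4/\kappa$.
Downward induction from $\xi_{t'}=0$ now gives
\begin{equation*}
\xi_j\le C''\varrho\sum_{i<t'-j}(\nu+\kappa/4)^i\le\frac{\kappa}{4C''},
\end{equation*}
which proves~\eqref{major}.

\textit{Expansion.}
Let $\mathcal H_i$ be the set of complete records in which a root of degree $i$ stays erased.
Since $hV_i=xy\tilde\lambda_i/i$, we define
\begin{equation}
\psi^S_k:=(xy)^{1-k}\sum_{i\ge2}\frac{\tilde\lambda_i}i\sum_{H\in\mathcal H_i}[\delta^k]\pi_H,\label{psiS}
\end{equation}
where $[\delta^k]$ extracts a Taylor coefficient.
Cauchy's estimate gives $|[\delta^k]\pi_H|\le\hat\pi_H(d|H|/\varrho)^k$, and by~\eqref{major} these bounds sum to at most $C\varrho^{-2k}$.

Return to $\delta=1/U_S$, and let $M:=\lfloor\varrho/(2d\delta)\rfloor$.
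If $|H|\le M$, then $\pi_H$ differs from its Taylor polynomial of degree $K-1$ by at most $C\hat\pi_H(d|H|\delta/\varrho)^K$.
If $|H|>M$, the Taylor polynomial itself obeys this bound.
The probability that the exploration lasts more than $M$ steps is at most $2^d(1+\varrho)^{-M}$, by~\eqref{major} applied to the records of length $M$.
All these errors together are at most $C(\delta/\varrho^2)^K$.
The lemma follows because $|xy|\asymp x_T^2$ and $x_T^2\varrho^2\ge c\kappa^6\ge c\tau^{-6}$.
\end{IEEEproof}

\subsection{Recursive formulas for the coefficients}
From now on $\eta$ is fixed, so $r^{-2}\asymp\tau^6$.
For $0\le s<S$, substitute $z'=\phi_s(z;\theta)$ and $z''=\phi_{s+1}(z';\theta)$ in~\eqref{mom}, and let $M^s_{m,l}(z,\theta)$ be the coefficient of $h^l$.
For $s=-1$, use the binomial moments of the channel instead.
We let $\Omega_{-1}(r')$ be the single point $(Z_{-1},\theta_{-1})=(z_{-1},\bar\theta):=(1,\bar\theta)$, let $\Phi_{-1}$ be the identity, and put $\zeta_{-1}:=1$.
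Define
\begin{equation*}
\mathcal L^s_0\psi:=\psi\circ\Phi_s,\qquad
\mathcal L^s_l\psi:=\sum_{1\le|m|\le2l}\frac{M^s_{m,l}}{m!}\,(\partial_\vartheta^m\psi)\circ\Phi_s\quad(l\ge1),
\end{equation*}
and, for $s=S-1,\dots,0,-1$,
\begin{equation}
\psi^s_k:=\sum_{l=0}^k\mathcal L^s_l\psi^{s+1}_{k-l},\qquad\qquad\alpha_k(\epsilon,t):=L'(1)^{1-k}\,\psi^{-1}_k .\label{rec}
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: the coefficients.}
On $\Omega_s(r)$, $0\le s<S$, the moduli of $z,z',z''$ are of order $\zeta_s\ge cr$, and $\chi$ is bounded.
Consider the scaled increments $\xi_{s,k}:=\zeta_s^{k-1}(\vartheta'_k-\vartheta_k)$.
By~\eqref{mom}, the expression for their $m$-th moment is holomorphic in $|h|\le c\zeta_s^2$, is bounded there by $C|1-u_s|\zeta_s^{|m|}$, and vanishes to order $\lceil|m|/2\rceil$ at $h=0$.
Let $2l\ge|m|$.
Then the coefficient of $h^l$ is at most
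\begin{equation}
C|1-u_s|\,\zeta_s^{|m|-2l}\le C|1-u_s|\,r^{|m|-2l}\label{scaled}
\end{equation}
in modulus.
For $h\le cr^2$, the remainder after the terms of order below $l$ is at most $h^l$ times the same bound.
These bounds also hold for $s=-1$.

Put $r_k:=(1+2^{-k})r/2$.
By~\eqref{scaled}, Lemma~\ref{lem:tube}(a) and Cauchy's estimate in $\theta$,
\begin{equation*}
|\mathcal L^s_l\psi|\le C|1-u_s|\,r^{-2l}\sup_{\Omega_{s+1}(r_{k-1})}|\psi|\qquad\text{on }\Omega_s(r_k),\quad1\le l\le k.
\end{equation*}
Unroll the term $l=0$ of~\eqref{rec} along an orbit with fixed $\theta$.
By Lemma~\ref{lem:tube}(b), the factors $|1-u_s|$ along the orbit sum to at most $C\Lambda$.
Lemma~\ref{lem:end} and induction on $k$ give
\begin{equation}
|\psi^s_k|\le Cx_T^2\Lambda^kr^{-2k}\qquad\text{on }\Omega_s(r_k),\quad-1\le s\le S.\label{psib}
\end{equation}
Since $x_T\Lambda^k\le C$, the first bound in~\eqref{main} follows.
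That bound implies the second one unless $h/r^2$ is smaller than a suitable constant, which we henceforth assume.

\textit{Step 2: telescoping.}
Restrict $\psi^s_k$ to $\Omega_s(r/2)$, extend it by zero, and put $\psi^s:=\sum_{k<K}h^k\psi^s_k(Z_s,\theta_s)$.
Let $s_*$ be the first $s\le S$ with $\|\theta_s-\bar\theta\|_s\ge r/4$, or $\infty$ if there is none.
By Lemmas~\ref{lem:exact} and~\ref{lem:tube}, for $0\le s\le\min\{s_*,S\}$ we have $|Z_s-z_s|<e_s$ and $|Z_{s+1}-z_{s+1}|<e_{s+1}$.
Hence $hU_s\asymp\zeta_s^2$, and $U_s$ is large enough for Lemma~\ref{lem:mom}.
Since $0\le1-u_l\le\log(U_l/U_{l+1})$ for $l\ge0$,
\begin{equation}
\sum_{-1\le l<\min\{s,s_*\}}(1-u_l)\le C\Lambda_s,\qquad\Lambda_s:=1+\log\frac1{\zeta_s}\qquad(0\le s\le S).\label{act}
\end{equation}

Let $s<\min\{s_*,S\}$, $k<K$ and $j:=K-k$.
By~\eqref{psib} and Cauchy's estimate, $\psi^{s+1}_k(Z_{s+1},\theta_{s+1})$ differs from its Taylor polynomial of degree $2j-1$ in $\theta$ about $\theta_s$ by at most
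\begin{equation*}
Cx_T^2\Lambda^kr^{-2k}\big(\|\theta_{s+1}-\theta_s\|_s/r\big)^{2j}.
\end{equation*}
This remains true when the norm of the increment exceeds $r/8$, since then the function and each term of the polynomial obey the bound separately.
Take conditional expectations, noting that $Z_{s+1}$ is $\mathcal F_s$-measurable, and keep the terms of order below $j$ in each moment.
By~\eqref{scaled}, the result is $\sum_{l<j}h^l\mathcal L^s_l\psi^{s+1}_k$, with an error of at most $C(1-u_s)x_T^2\Lambda^kr^{-2K}h^j$.
Multiplying by $h^k$, summing over $k$ and using~\eqref{rec}, we obtain
\begin{equation*}
\big|\Ex[\psi^{s+1}\mid\mathcal F_s]-\psi^s\big|\le C(1-u_s)\,x_T^2\Lambda^K(h/r^2)^K .
\end{equation*}
By~\eqref{act}, $|\Ex\psi^{\min\{s_*,S\}}-\psi^{-1}|\le C(h/r^2)^K$.
If $s_*=\infty$, Lemma~\ref{lem:end} applies at stage $S$.
Otherwise $hW_t\le hU_{s_*}\le C\zeta_{s_*}$ and $|\psi^{s_*}|\le Cx_T^2\Lambda^K\le C\zeta_{s_*}$.
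Hence
\begin{equation}
|h\,\Ex W_t-\psi^{-1}|\le C(h/r^2)^K+C\,\Ex[\zeta_{s_*};\,s_*\le S].\label{almost}
\end{equation}

\textit{Step 3: the exit term.}
We use Rosenthal's inequality~\cite[Thm.~2.11]{HH}: martingale differences $D_l$ satisfy
\begin{equation*}
\Ex\max_j\Big|\sum_{l\le j}D_l\Big|^{2K}\le C\,\Ex\Big(\sum_l\Ex[D_l^2\mid\text{past}]\Big)^K+C\sum_l\Ex|D_l|^{2K}.
\end{equation*}
For $l<\min\{s_*,S\}$, by~\eqref{scaled}, the conditional moments of $\xi_{l,k}$ of orders $1$, $2$ and $2K$ are bounded in modulus by $C(1-u_l)$ times $h/r$, $h$ and $h^K$, respectively.
Fix a coordinate of $\theta$, and consider the largest modulus of the partial sums of its scaled increments over $l<\min\{s,s_*\}$.
By~\eqref{act}, its $2K$-th moment is at most $C\Lambda_s^{2K}h^K$.
The scaled deviation of this coordinate from $\bar\theta$ at a stage $s'$ is the sum of the same increments over $l<s'$ with weights $(\zeta_{s'}/\zeta_l)^{k-1}$.
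These weights are monotone in $l$ and lie in $[0,1]$.
By summation by parts, the deviation is at most twice the largest partial sum.
Markov's inequality gives $\mathbb P(s_*\le s)\le C\Lambda_s^{2K}(h/r^2)^K$.
Splitting according to $2^{-j-1}<\zeta_{s_*}\le2^{-j}$, we get
\begin{equation*}
\Ex[\zeta_{s_*};\,s_*\le S]\le C(h/r^2)^K\sum_{j\ge0}2^{-j}(j+2)^{2K}\le C(h/r^2)^K .
\end{equation*}
Together with~\eqref{almost}, this proves~\eqref{main} for finite $t$.

\textit{Step 4: infinitely many iterations.}
Let $\tau_\epsilon<\infty$.
For fixed $n$, $\Pb(n,\epsilon,t)$ converges to $\Pb(n,\epsilon,\infty)$.
If $\alpha_0,\dots,\alpha_{k-1}$ converge as $t\to\infty$, then~\eqref{main} with $K=k+1$ gives $\limsup_t\alpha_k-\liminf_t\alpha_k=O(1/n)$ for arbitrarily large $n$.
By induction every $\alpha_k$ converges, and~\eqref{main} passes to the limit.
\end{IEEEproof}

For given $\epsilon>0$ and finite $t$, one may decrease $\epsilon_0$ and $c_*$ until $T=t$.
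This changes the constants in the proof but, by uniqueness, not the $\alpha_k$.
Thus~\eqref{rec} may always be started from $\psi^{2t}_0=\sum_ia_ig_b(z)^i$ and $\psi^{2t}_l=0$ for $l\ge1$.
To obtain $\alpha_k$, one needs only the Taylor coefficients of $\psi^s_l$ at $(z_s,\bar\theta)$ up to order $2(k-l)$.
For fixed $k$ and $d$, this takes $O(t)$ arithmetic operations.

\section{The limit of $\alpha(\epsilon,t)$ for irregular ensembles}\label{sec:lim}
The moments in~\eqref{cov} telescope over the steps, which leads to a closed form at $t=\infty$.
The next theorem is proved in Appendix~\ref{app:lim}.
In this section, $x:=x_\infty$, $y:=y_\infty$, $\bar x:=1-x$, $\bar y:=1-y$, and
\begin{equation*}
p:=\epsilon\lambda'(y),\qquad q:=\rho'(\bar x),\qquad v:=\epsilon\lambda''(y),\qquad w:=\rho''(\bar x),\qquad D:=1-pq .
\end{equation*}
Irregularity enters through the four sums
\begin{align*}
A_0&:=\sum_ii\lambda_i\,\epsilon y^{i-1}(\epsilon y^{i-1}-x),&
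A_1&:=\sum_ii(i-1)\lambda_i\,\epsilon y^{i-2}(\epsilon y^{i-1}-x),\\
B_0&:=\sum_jj\rho_j\,\bar x^{j-1}(\bar x^{j-1}-\bar y),&
B_1&:=\sum_jj(j-1)\rho_j\,\bar x^{j-2}(\bar x^{j-1}-\bar y).
\end{align*}

\begin{theorem}\label{thm:lim}
If $pq<1$, that is, if $\epsilon$ is not critical, then both iterated limits of $n(\Pb(n,\epsilon,t)-\Pb(\infty,\epsilon,t))$ as $n,t\to\infty$ exist and are equal to
\begin{align}
\alpha(\epsilon,\infty)={}&\frac1{2D}\Big(pq+\frac{xq^2v}D\Big)\Big(\frac{y-x}D+1-xy\Big)+\frac{xpw}{2D^2}\Big(\frac{x-y}D+\bar x\bar y\Big)\nonumber\\
&+\frac{xw}{2D^3}(A_0+p^2B_0)-\frac1{2D^2}\Big(p+\frac{xqv}D\Big)(q^2A_0+B_0)+\frac x{D^2}(pB_1-q^2A_1)-\frac qDA_0 .\label{closed}
\end{align}
\end{theorem}

For regular ensembles the second line vanishes, and the first is the expression in~\cite[Thm.~3]{MTKS}.
Below the threshold, $x=y=0$ and~\eqref{closed} reduces to the known coefficient in~\eqref{floor}.

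\section{Uniform convergence under a growing number of iterations}\label{sec:unif}
We say that the threshold is \textit{nondegenerate} if $\eBP$ is interior to $I$ and, at $\epsilon=\eBP$, one has $F(x)\le x$ on $(0,1]$, with equality at exactly one point $x^*$, and $F''(x^*)<0$.
Every regular ensemble with both degrees at least three has this property.
Indeed, for such an ensemble the logarithmic derivative of $x/\lambda(g(x))$ is $(1-\lambda'(1)xg'(x)/g(x))/x$, and $xg'(x)/g(x)$ falls from $1$ to $0$ with a negative derivative on $(0,1)$.

With the quantities of Section~\ref{sec:lim} evaluated at $\eBP$, define
\begin{equation}
\sigma^2:=\frac{\eBP^2}{L'(1)\,x^2}\big[p(y-x)-A_0-p^2B_0\big].\label{sigma}
\end{equation}
This is a rearrangement of the expression for the scaling parameter in~\cite{AMU}.
Let $\mathsf N$ be a standard normal variable, and extend $\Pb(\infty,\cdot\,,t)$ by its boundary values outside $[0,1]$.
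The proof of the next theorem is in Appendix~\ref{app:scale}.

\begin{theorem}\label{thm:scale}
If the threshold is nondegenerate, then $\sigma>0$, and for every sequence $\epsilon_n\to\eBP$,
\begin{equation*}
\lim_{n\to\infty}\ \sup_{1\le t\le\infty}\Big|\Pb(n,\epsilon_n,t)-\Ex\,\Pb\Big(\infty,\epsilon_n+\frac{\sigma\mathsf N}{\sqrt n},t\Big)\Big|=0 .
\end{equation*}
\end{theorem}

The case $t=\infty$ is the scaling law of~\cite{AMRU}.
Averaging density evolution over the observed channel was proposed as an approximation in~\cite{NNL}; the variance~\eqref{sigma} also includes the fluctuations of the graph.
The theorem gives $\Pb(n,\eBP,\infty)\to\frac12\Pb(\infty,\eBP,\infty)$, so critical values must be excluded from Theorem~\ref{thm:main} when $t=\infty$.

We can now determine the order of the largest error of density evolution,
\begin{equation*}
\mathcal E(n,t):=\sup_{\epsilon\in I}|\Pb(n,\epsilon,t)-\Pb(\infty,\epsilon,t)| .
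\end{equation*}

\begin{theorem}\label{thm:sharp}
If the threshold is nondegenerate, then for all sufficiently large $n$ and $t$,
\begin{equation*}
\mathcal E(n,t)\asymp\min\{1,\,t^6/n\},\qquad\sup_{\epsilon\in I}|\alpha(\epsilon,t)|\asymp t^6 .
\end{equation*}
In particular, $\mathcal E(n,t_n)\to0$ if and only if $t_n=o(n^{1/6})$.
\end{theorem}
\begin{IEEEproof}
The upper bounds are contained in Theorem~\ref{thm:main}.
For large $t$, let $\epsilon'_t<\epsilon''_t$ be the erasure probabilities at which $x_t=x^*/3$ and $x_t=x^*/2$.
Both tend to $\eBP$ from below, and $\Pb(\infty,\cdot\,,t)$ increases by at least a constant between them.
We first show that
\begin{equation}
\epsilon''_t-\epsilon'_t\le Ct^{-3}.\label{width}
\end{equation}
For $\epsilon\in[\epsilon'_t,\epsilon''_t]$ and $j\le t$, nondegeneracy gives $\Delta_j\asymp(x_j-x^*)^2+\eBP-\epsilon$.
Hence at most $C/\xi$ indices $j\le t$ have $\xi\le|x_j-x^*|\le2\xi$.
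Summing over dyadic $\xi$, we find that at least $t/2$ consecutive indices in $\{1,\dots,t\}$ have $|x_j-x^*|\le C/t$.
Each step among them has length at least $c(\eBP-\epsilon)$, so $\eBP-\epsilon\le C/t^2$.
Thus $\Delta_j\le C/t^2$ for all these indices.
For $1\le i<t$ we have $F'(x_i)\ge c$, and therefore $\Delta_{i+1}\le F'(x_i)\Delta_i(1+C\Delta_i)$.
Since $\Delta_t\ge c$,
\begin{equation*}
\frac{\partial x_t}{\partial\epsilon}=\sum_{j=1}^t\frac{x_j}\epsilon\prod_{i=j}^{t-1}F'(x_i)\ge c\sum_{j=1}^t\frac{\Delta_t}{\Delta_j}\ge ct^3,
\end{equation*}
which proves~\eqref{width}.

Next we claim that, along any sequence with $n,t\to\infty$ and $t^6/n\to\ell\in(0,\infty]$,
\begin{equation}
\mathcal E_0:=\liminf\mathcal E(n,t)\ge c\min\{1,\ell\}.\label{lower}
\end{equation}
Pass to a subsequence along which $\mathcal E(n,t)\to\mathcal E_0$ and, by Helly's theorem, the monotone functions $\xi\mapsto\Pb(\infty,\epsilon'_t+\xi/\sqrt n,t)$ converge pointwise to some $G:\mathbb R\to[0,1]$.
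By~\eqref{width}, $G(\xi_0)-G(0)\ge c$ for $\xi_0:=C\min\{1,\ell\}^{-1/2}$.
By Theorem~\ref{thm:scale}, $|G(\xi)-\Ex G(\xi+\sigma\mathsf N)|\le\mathcal E_0$ for every $\xi$.
Repeating the convolution $m$ times gives $|G(\xi)-\Ex G(\xi+\sigma\sqrt m\,\mathsf N)|\le m\mathcal E_0$.
The last expectation is Lipschitz in $\xi$ with constant $1/(\sigma\sqrt m)$.
Hence $c\le2m\mathcal E_0+\xi_0/(\sigma\sqrt m)$.
Taking $m$ to be a large constant times $\xi_0^2$ proves~\eqref{lower}.

Fix a small $\ell>0$, and choose $n=n(t)$ with $t^6/n\to\ell$.
By~\eqref{lower} and Theorem~\ref{thm:main} with $K=2$, we have $\sup_\epsilon|\alpha(\epsilon,t)|/n\ge c\ell-C\ell^2$ for large $t$.
Therefore $\sup_\epsilon|\alpha(\epsilon,t)|\ge ct^6$.
Applying Theorem~\ref{thm:main} with $K=2$ once more, we get $\mathcal E(n,t)\ge ct^6/n$ whenever $t$ is large and $t^6/n$ is below a small constant.
In the remaining range, the lower bound follows from~\eqref{lower} by passing to subsequences.
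\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
We have expanded the bit error probability of irregular ensembles to every order in $n^{-1}$, with control of the remainder for every number of iterations, and have found $\alpha(\epsilon,\infty)$ in closed form.
For a nondegenerate threshold, density evolution is uniformly accurate precisely for $t=o(n^{1/6})$, long after neighborhoods have ceased to be trees.

Several questions remain.
We have not estimated the constants $C_K$, so Theorem~\ref{thm:main} does not certify the accuracy at a particular short blocklength.
For ensembles whose only critical value is given by $\mu=1$, we have not determined the best exponent.
Finally, Lemma~\ref{lem:exact} relies on the equivalence of BP and peeling, and the corresponding results for general channels are not addressed here.

\appendices
\section{Proof of Theorem~\ref{thm:lim}}\label{app:lim}
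By Theorem~\ref{thm:main}, both iterated limits equal $\lim_t\alpha(\epsilon,t)$, and it remains to evaluate this limit.
Let $t>\tau_\epsilon$, so that $\tau$, $\kappa$ and $r$ do not depend on $t$.

\textit{The case $x=0$.}
For large $t$, the index $T$ is constant and $\nu<1$.
By~\eqref{major}, the functions~\eqref{psiS} converge uniformly as $t\to\infty$.
Their limits are the same sums over records of entire finite components in which the root is never recovered.
The bits never recovered, with their edges and adjacent check nodes, form a graph of minimum degree at least two.
Hence trees do not contribute, $\psi^S_0\to0$, and~\eqref{rec} gives $\alpha(\epsilon,\infty)=\lim_t\psi^S_1(x_T,\bar\theta)$.

Each independent cycle carries a factor $\delta$, so only components with one cycle contribute to this limit.
In such a component, the root stays erased exactly when it lies on the cycle and all variable nodes of the cycle have degree two.
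The weights of the finite trees attached at a socket sum to one, since $\nu<1$.
A check node of degree $j$ on the cycle has $j-1$ choices for its second cycle socket.
By~\eqref{means} and $\lambda^0_2=\epsilon\lambda_2y_T/x_T$, the cycles with $k$ variable nodes contribute
\begin{equation*}
\frac12\Big(\lambda^0_2\sum_j(j-1)\rho^0_j\Big)^k=\frac{\mu^k}2 .
\end{equation*}
The sum over $k\ge1$ is $\mu/(2(1-\mu))$, which is~\eqref{closed} at $x=y=0$.

\textit{The case $x>0$.}
Here $T=t$.
Otherwise Lemma~\ref{lem:T} would give $F'\le\nu<1$ on $[0,x_T]$, forcing $x=0$.
By~\eqref{rec},
\begin{equation*}
\alpha(\epsilon,t)=\sum_{s=-1}^{2t-1}(\mathcal L^s_1\psi^{s+1}_0)(z_s,\bar\theta).
\end{equation*}
For $\theta$ near $\bar\theta$, let $(X,Y)$ be the solution near $(x,y)$ of $X=f_a(Y)$, $Y=g_b(X)$, and put $\Psi(\theta):=\sum_ia_iY^i$.
Since $pq<1$, this fixed point is attracting.
For each $s$, the function $\psi^{s+1}_0(z_{s+1},\cdot)$ therefore converges to $\Psi$ uniformly on a complex neighborhood of $\bar\theta$ as $t\to\infty$, and its derivatives converge too.
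By Step~1 of the proof of Theorem~\ref{thm:main}, the term with index $s\ge0$ is at most $Cr^{-2}(1-z_{s+2}/z_s)$ in modulus, which is summable.
Dominated convergence, \eqref{cov} and the variance of the channel step give
\begin{equation}
\alpha(\epsilon,\infty)=\langle\Psi\rangle:=\frac12\Big[\sum_i\bar a_i(y^{-i}-\epsilon)\,\partial_{a_i}^2+\sum_{k,l}\Gamma^b_{kl}(x)\,\partial_{b_k}\partial_{b_l}-\iota_a\mathcal D_a-\iota_b\mathcal D_b\Big]\Psi\,\Big|_{\bar\theta}.\label{op}
\end{equation}
Here $\iota_a$ and $\iota_b$ are the sums of $\iota_s$ over odd and even $s\ge0$ along density evolution, so that $\iota_a+\iota_b=\iota:=1/(xy)-1$.
The operators $\mathcal D_a$ and $\mathcal D_b$ take the second derivative at $\gamma=1$ under the substitutions $a_k\mapsto\gamma^ka_k$ and $b_k\mapsto\gamma^kb_k$, respectively.

If $(X,Y)$ is the fixed point after the first substitution, then $(X/\gamma,\gamma Y)$ is the fixed point after the second, with the same value of $\Psi$.
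Thus $\mathcal D_a\Psi=\mathcal D_b\Psi$, and we may take $\iota_a=0$ and $\iota_b=\iota$ in the definition of the functional $\langle\cdot\rangle$.

Introduce the following linear functions of $\theta-\bar\theta$:
\begin{gather*}
f_0:=f_a(y)-x,\qquad f_1:=f'_a(y)-p,\qquad g_0:=g_b(x)-y,\qquad g_1:=g'_b(x)-q,\\
\dot X:=(f_0+pg_0)/D,\qquad\dot Y:=(qf_0+g_0)/D .
\end{gather*}
The last two are the first-order changes of $X$ and $Y$.
Solving the fixed-point equations to second order gives, up to cubic terms,
\begin{equation*}
\Psi=\sum_ia_iy^i+x\dot Y+\frac xD\Big[\frac{qv}2\dot Y^2+qf_1\dot Y-\frac w2\dot X^2+g_1\dot X\Big]+\frac p2\dot Y^2+f_0\dot Y .
\end{equation*}
The functional annihilates affine functions of $a$ and the mixed products $f_ig_j$.
Hence
\begin{equation}
\langle\Psi\rangle=\frac xD\langle g_0\rangle+\frac x{D^2}\big(q^2\langle f_0f_1\rangle+p\langle g_0g_1\rangle\big)+\frac qD\langle f_0^2\rangle+\frac12\Big(p+\frac{xqv}D\Big)\langle\dot Y^2\rangle-\frac{xw}{2D}\langle\dot X^2\rangle .\label{second}
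\end{equation}
The first sum in~\eqref{op} gives directly
\begin{equation*}
\langle f_0^2\rangle=\iota x(x+yp)-A_0,\qquad\langle f_0f_1\rangle=\iota x(2p+yv)-A_1 .
\end{equation*}
For the second sum, let $J_j$ be binomial with parameters $j$ and $x$.
Counting overlapping subsets shows that
\begin{equation*}
x^{k+l}\,\Gamma^b_{kl}(x)=\sum_j\frac{\rho_j}j\operatorname{Cov}\bigg(\binom{J_j}k,\binom{J_j}l\bigg).
\end{equation*}
Use~\eqref{binom} and $\sum_k(-1)^kk(k-1)\binom Jk=2\cdot\one\{J=2\}$.
The contributions of the second sum to $\langle g_0^2\rangle$ and $\langle g_0g_1\rangle$ are then
\begin{align*}
\frac1{x^2}\sum_j\frac{\rho_j}j\operatorname{Var}\big(J_j\one\{J_j\ge2\}\big)&=\frac{y-x}x+(1+y)(\bar y+\bar xq)-B_0,\\
\frac2{x^3}\sum_j\frac{\rho_j}j\operatorname{Cov}\big(J_j\one\{J_j\ge2\},\one\{J_j=2\}\big)&=\frac{2q}x-y(2q+\bar xw)+B_1 .
\end{align*}
The substitution defining $\mathcal D_b$ replaces $g(x)$ by $\gamma g(\gamma x)$.
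It thus contributes $-\iota(y+xq)^2$ and $-\iota(y+xq)(2q-xw)$ to the same two quantities, and it gives $\langle g_0\rangle=-\frac12\iota x(2q-xw)$.
Altogether,
\begin{align}
\langle g_0^2\rangle&=q(y-x-1+xy)-\iota x^2q^2-B_0,\nonumber\\
\langle g_0g_1\rangle&=\bar yw-\iota xq(2q-xw)+B_1,\nonumber\\
D^2\langle\dot Y^2\rangle=q^2\langle f_0^2\rangle+\langle g_0^2\rangle&=q(y-x)-q(1-xy)D-q^2A_0-B_0,\nonumber\\
D^2\langle\dot X^2\rangle=\langle f_0^2\rangle+p^2\langle g_0^2\rangle&=p^2q(y-x)+D\big[p(1-xy)+\iota x^2(2-D)\big]-A_0-p^2B_0 .\label{varX}
\end{align}
Insert these values in~\eqref{second} and use $\iota xy=1-xy$.
The terms containing $A_i$ or $B_i$ form the second line of~\eqref{closed}.
Among the others, those containing $v$, those containing $w$, and those containing neither sum to
\begin{equation*}
\frac{xq^2v}{2D^2}\Big(\frac{y-x}D+1-xy\Big),\qquad\frac{xpw}{2D^2}\Big(\frac{x-y}D+\bar x\bar y\Big),\qquad\frac{pq}{2D}\Big(\frac{y-x}D+1-xy\Big),
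\end{equation*}
respectively.
This proves~\eqref{closed}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:scale}}\label{app:scale}
The idea is that the coefficients hardly change while the decoder passes $x^*$, so that a single effective erasure probability describes the whole passage.
Write $\epsilon=\epsilon_n$, let $F_{[e]}(x):=e\lambda(g(x))$, and let $x_j(e)$ denote density evolution at erasure probability $e$.
The nonincreasing sequence $X_j:=Z_{2j}$ satisfies $X_{j+1}=F_{\theta_{2j}}(X_j)$.
Fix $\beta\in(0,x^*/2)$, and let $j_*\le\infty$ be the first $j$ with $X_j<\beta$.
Let $\gamma>0$ be small, put $B:=[x^*-\gamma,x^*+\gamma]$, and fix $j_0$ with $x_{j_0}(\eBP)<x^*+\gamma$.
We write $O_{\mathrm P}$ for boundedness in probability as $n\to\infty$.

\textit{Step 1: size of the fluctuations.}
Stop the process at stage $2j_*$, or earlier if $|\theta_s-\bar\theta|>n^{-1/4}$.
Until then the $Z_s$ are bounded below in terms of $\beta$.
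By Lemma~\ref{lem:mom}, the increments of $\theta_s$ have conditional means and second moments $O((1-u_s)/n)$.
The sum of $1-u_s$ over a range of steps is at most the decrease of $\log U_s$ over that range.
It is thus $O(1)$ in total, and $O(\gamma)+o(1)$ while $X_j\in B$.
Doob's inequality shows that the second stopping rule is used with probability $o(1)$, and that
\begin{equation}
\sup_{s\le2j_*}|\theta_s-\bar\theta|=O_{\mathrm P}(n^{-1/2}),\qquad
\sup_{j\ge j_0,\,X_j\in B}|\theta_{2j}-\theta_{2j_0}|=O_{\mathrm P}\big(\sqrt{\gamma/n}\,\big).\label{fl}
\end{equation}
For the second bound we used that $X_{j_0}\in B$ with probability $1-o(1)$, which follows from the first.
The implied bounds depend on $\beta$, but not on $\gamma$ or $j_0$.

\textit{Step 2: the effective erasure probability.}
Define $\hat\epsilon$ by $F_{[\hat\epsilon]}(x^*)=F_{\theta_{2j_0}}(x^*)$, and put $\hat\epsilon:=\epsilon$ on the negligible event that $\theta_{2j_0}$ is undefined.
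In a fixed step $0\le s<2j_0$, delete the sockets one at a time.
If $U$ sockets and $n_k$ cells of size $k$ remain, then $n^{k-1}n_k/(U(U-1)\dotsm(U-k+1))$ is a martingale with increments $O(1/n)$.
The normalized counts therefore stay within $o(1)$ of deterministic curves, in probability.
Up to $o(n^{-2})$, the conditional covariances of the increments are $n^{-2}$ times continuous functions of these counts.
After scaling by $\sqrt n$, the increments thus tend uniformly to zero and the total conditional covariance tends in probability to a constant.
These are the hypotheses of the martingale central limit theorem~\cite[Cor.~3.1]{HH}.
Hence, given $\mathcal F_s$, the vector $\sqrt n(\theta_{s+1}-\theta_s)$ is asymptotically centered Gaussian with a deterministic covariance.
By the moment bounds in Lemma~\ref{lem:mom}, this covariance is the second expression in~\eqref{cov} divided by $L'(1)$.
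The channel step obeys the ordinary central limit theorem.

It follows that $\sqrt n(\hat\epsilon-\epsilon)$ converges in law to $\sigma_{j_0}\mathsf N$ for some $\sigma_{j_0}$.
To identify its limit, use the notation of Appendix~\ref{app:lim} at $\eBP$, where $pq=1$.
The differential of $\hat\epsilon$ as a function of $\theta_{2j_0}$ is $(\eBP/x)(f_0+pg_0)$.
As $j_0\to\infty$, the covariances~\eqref{cov} sum as in~\eqref{op}.
The terms with $\iota_a$ and $\iota_b$ contribute $-\iota_a(x+yp)^2-\iota_bp^2(y+xq)^2$ to the variance of $f_0+pg_0$.
Since $pq=1$, this depends only on $\iota_a+\iota_b$.
The second equality in~\eqref{varX}, with $D=0$, therefore gives $\sigma_{j_0}\to\sigma$.
The channel step alone contributes a positive variance, so $\sigma>0$.

\textit{Step 3: comparison.}
Put $\epsilon_\pm:=\hat\epsilon\pm\beta/\sqrt n$.
The polynomial $F_{\theta_{2j_0}}-F_{[\hat\epsilon]}$ vanishes at $x^*$ and has coefficients $O_{\mathrm P}(n^{-1/2})$, so it is $O_{\mathrm P}(\gamma/\sqrt n)$ on $B$.
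By~\eqref{fl}, we can choose $\gamma$ so small that, with probability at least $1-\beta-o(1)$,
\begin{equation}
F_{[\epsilon_-]}(X_j)+\frac{c\beta}{\sqrt n}\le X_{j+1}\le F_{[\epsilon_+]}(X_j)-\frac{c\beta}{\sqrt n}\qquad\text{whenever }j\ge j_0,\ X_j\in B.\label{sand}
\end{equation}
There is a constant $M$, depending on $\beta$ and $j_0$, such that $|X_{j_0}-x_{j_0}(\epsilon_\pm)|\le M/\sqrt n$ with probability at least $1-\beta-o(1)$.
Put $j_1:=j_0+\lceil M/(c\beta)\rceil$.
For each $j\le j_1$, both $X_j$ and $x_j(\epsilon_\pm)$ converge in probability to $x_j(\eBP)$.
For $j\ge j_0$, this limit lies in $(x^*,x^*+\gamma)$, where $0<F'_{[\eBP]}<1$.
Thus~\eqref{sand} gives, outside a further event of probability $o(1)$,
\begin{equation*}
X_{j+1}-x_{j+1}(\epsilon_+)\le\max\{X_j-x_j(\epsilon_+),0\}-c\beta/\sqrt n\qquad(j_0\le j<j_1),
\end{equation*}
and the symmetric bound for $\epsilon_-$.
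Hence $x_j(\epsilon_-)\le X_j\le x_j(\epsilon_+)$ at $j=j_1$.
By~\eqref{sand} and monotonicity, these inequalities persist up to and including the first index at which $X_j$ falls below $B$, if there is one.

On $[\beta,x^*-\gamma]$, the difference $x-F_{[\eBP]}(x)$ is bounded away from zero.
After leaving $B$, the process therefore reaches $j_*$ in a bounded number of iterations.
In each of them, $X_{j+1}=F_{[\epsilon_\pm]}(X_j)+o(1)$.
We conclude that, with probability at least $1-2\beta-o(1)$,
\begin{equation*}
x_j(\epsilon_-)-o(1)\le X_j\le x_j(\epsilon_+)+o(1)\qquad\text{uniformly in }j\le j_* .
\end{equation*}
For $t\le j_*$, \eqref{fl} gives $W_t/n=\eBP L(g(X_t))+o(1)$.
For $t>j_*$, both $W_t/n$ and $\Pb(\infty,\epsilon_-,t)$ are at most $C\beta$, by monotonicity in $t$.
On the same event, for large $n$ and all $t$,
\begin{equation*}
\Pb(\infty,\epsilon_-,t)-C\beta\le W_t/n\le\Pb(\infty,\epsilon_+,t)+C\beta .
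\end{equation*}

Now take expectations.
The function $\Pb(\infty,\cdot\,,t)$ is monotone with values in $[0,1]$.
Its expectations under two laws therefore differ by at most the supremum distance between their distribution functions, whatever $t$ is.
For the laws of $\sqrt n(\epsilon_\pm-\epsilon)$ and $\sigma\mathsf N$, Step~2 shows that this distance is at most $C\beta$ when $j_0$ and then $n$ are large.
The upper limit in Theorem~\ref{thm:scale} is thus at most $C\beta$, and $\beta$ is arbitrary.\hfill\IEEEQED

\end{document}
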